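\documentclass[11pt,a4paper]{article}
\usepackage[top=2.9cm,bottom=3.5cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calH}{\mathcal H}
\newcommand{\calJ}{\mathcal J}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\LARGE\bf Sign types and the Radjavi--Williams conjecture}
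\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.7cm}
\noindent{\bf Abstract:} It is shown that an invertible Hilbert space operator which is similar to its adjoint need not be a product of two bounded selfadjoint operators. This disproves a conjecture of Radjavi and Williams from 1969. A counterexample $T$ can be chosen as a rank two perturbation of a selfadjoint operator, or such that $(T-I)^3=0$. We determine the operator ideals and the polynomial equations for which the conjecture remains true, as well as the exact rate at which its matrix version deteriorates with the dimension.

\vspace{.3cm}
\noindent{\it Keywords:} Similarity to the adjoint, selfadjoint factorization, Krein space, eigenvalue of definite type

\section{Introduction}
Let $T$ be a bounded and boundedly invertible operator in a complex Hilbert space $(\calH,(\cdot\,,\cdot))$. If $T=AG$ with bounded selfadjoint factors, then $G$ is invertible and $GT=T^*G$. Hence $T$ is selfadjoint with respect to the Krein space inner product
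$$
[x,y]=(Gx,y),\quad x,y\in\calH,
$$
and, in particular, $T$ is similar to $T^*$. In 1969 H.\ Radjavi and J.P.\ Williams conjectured the converse: {\it an invertible operator which is similar to its adjoint is a product of two selfadjoint operators}, see \cite{rw}. For a survey of such factorization problems we refer to \cite{wu}. In other words, the conjecture says that similarity to the adjoint characterizes the bounded selfadjoint operators of Krein spaces.

The conjecture is true for matrices \cite{c,rw}. It is also true if $T$ is unitarily equivalent to $T^*$, see \cite{rw}, and hence for normal operators. Further positive results impose conditions on the invertible operator $S$ in $ST=T^*S$. It suffices that zero is not in the closure of the numerical range of $S$ (cf.\ \cite{wi}) or, more generally, that the spectrum of $(S^*)^{-1}S$ omits a point of the unit circle (cf.\ \cite{m}). In mathematical physics the same question asks whether weak pseudo-Hermiticity implies pseudo-Hermiticity, see \cite{m,so}. To the best of our knowledge, the general case has remained open.

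Here we show that the conjecture is false, even for operators which are very close to those covered by the positive results. In Theorem \ref{t:main} we construct a counterexample $T=I+K$ where $K$ is compact, has simple positive eigenvalues and a complete system of eigenvectors, and differs from a selfadjoint operator by an operator of rank at most two. The singular values of $K$ may decay as fast as we please, and the similarity between $T$ and $T^*$ may have condition number arbitrarily close to one. In Theorem \ref{t:alg} we show that, for the solutions of a polynomial equation $p(T)=0$ with $p(0)\ne0$, the conjecture holds precisely when $p$ has no real zero of multiplicity three or more. There is also a sharp result for matrices. If an $n\times n$ matrix is similar to its adjoint with condition number $\kappa>1$, then the best selfadjoint similarity has, in the worst case, a condition number of exact order $\kappa^{n/2}$, see Theorem \ref{t:matrix}.

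We borrow the language of sign types from the paper \cite{adp} by T.Ya.\ Azizov, M.\ Denisov and F.\ Philipp. They study a product $AG$ in an inner product induced by the factor $G$ and sort its spectrum into points of positive and negative type in the sense of \cite{lmm}. The type is locally constant, which enables them to assemble a spectral function from local pieces. We use sign types as an obstruction to the existence of $G$. The eigenvectors of our matrices are arranged in a cycle, in such a way that a well-conditioned $G$ would have to give opposite types to neighbors. On a cycle of odd length this is impossible. A non-selfadjoint similarity is not affected, since it can use complex phases instead of signs and distribute the mismatch over the whole cycle.

Section \ref{s:pre} collects elementary facts on Gram operators and sign types. In section \ref{s:cycle} we introduce the odd cycles and prove the result for matrices. The main theorems are obtained in section \ref{s:main} by putting cycles of all odd lengths together. In section \ref{s:appl} the construction is applied to pseudo-Hermitian operators and to products of two involutions.

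\section{Preliminaries}\label{s:pre}
All Hilbert spaces are complex and separable, and inner products are linear in the first argument. The algebra of bounded operators in $\calH$ is denoted by $L(\calH)$, and {\it invertible} means invertible in this algebra. For invertible $S$ we set $\cond S:=\|S\|\,\|S^{-1}\|$.

\begin{defn}
Let $T\in L(\calH)$ and $\kappa\ge1$. We say that $T$ is {\it $\kappa$-similar to $T^*$} if $ST=T^*S$ for some invertible $S$ with $\cond S\le\kappa$. An invertible selfadjoint operator $G\in L(\calH)$ with $GT=T^*G$ is called a {\it Gram operator for $T$}.
\end{defn}

If $ST=T^*S$ and $T_1=X^{-1}TX$, then $(X^*SX)T_1=T_1^*(X^*SX)$. Therefore both the similarity to the adjoint and the existence of a Gram operator are preserved under similarity. They are also preserved when a real multiple of $I$ is added to $T$.

\begin{lem}\label{l:gram}
For an invertible operator $T\in L(\calH)$ the following are equivalent.
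\begin{enumerate}
\item[{\rm (a)}] $T$ has a Gram operator.
\item[{\rm (b)}] $T=AG$ with bounded selfadjoint operators $A$ and $G$.
\item[{\rm (c)}] $T=AG$ with possibly unbounded selfadjoint operators $A$ and $G$ such that the resolvent set of $GA$ is non-empty.
\end{enumerate}
\end{lem}
\begin{proof}
If $G$ is a Gram operator, then $A:=TG^{-1}=G^{-1}T^*$ is selfadjoint. If (b) holds, then $T^*=GA$ shows that the selfadjoint operator $G$ is surjective, hence invertible, and $GT=GAG=T^*G$. Clearly, (b) implies (c). The converse is \cite[Remark 3.3]{adp}. Indeed, $\dom G=\calH$, so that $G$ is bounded, and $GA$ is a closed restriction of $T^*$ with the dense domain $\dom A$. Hence $\dom A=\calH$.
\end{proof}

Let $G$ be a Gram operator for $T$ and $[\cdot\,,\cdot]=(G\cdot,\cdot)$. An isolated, algebraically simple eigenvalue of $T$ with eigenvector $e$ is of {\it positive} ({\it negative}) {\it type} if $[e,e]>0$ ($[e,e]<0$, respectively). This is a special case of \cite[Definition 2.3]{adp}. For matrices these signs form the sign characteristic, see \cite{glr}.

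\begin{lem}\label{l:type}
Let $(e_k)$ be a complete system in $\calH$ with a biorthogonal system $(e_k')$. Let $T\in L(\calH)$ satisfy $Te_k=\la_ke_k$ with distinct real numbers $\la_k$. If $G\in L(\calH)$ is selfadjoint and $GT=T^*G$, then
\begin{equation}\label{e:diag}
(Ge_k,e_j)=0\quad\text{for }j\ne k.
\end{equation}
Moreover, \eqref{e:diag} implies $Ge_k=\gamma_ke_k'$ with $\gamma_k:=(Ge_k,e_k)$.
\end{lem}
\begin{proof}
We have $\la_k(Ge_k,e_j)=(GTe_k,e_j)=(Ge_k,Te_j)=\la_j(Ge_k,e_j)$. If \eqref{e:diag} holds, then $Ge_k-\gamma_ke_k'$ is orthogonal to every $e_j$.
\end{proof}

If $G$ is invertible, then $\gamma_k\ne0$, and the sign of $\gamma_k$ gives the type of $\la_k$. The last lemma of this section will place our examples in a prescribed ideal.

\begin{lem}\label{l:ideal}
Let $\calJ$ be a two-sided ideal of $L(\calH)$ which contains an operator of infinite rank. Then there are numbers $\veps_k\in(0,2^{-k}]$ such that $\sum_{k\ge1}R_k\in\calJ$ whenever each $R_k$ has rank at most one and $\|R_k\|\le\veps_k$.
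\end{lem}
\begin{proof}
The ideal contains a compact operator with singular values $1\ge s_1\ge s_2\ge\ldots>0$. By the Schmidt decomposition it contains every compact operator whose $k$-th singular value is at most $s_k$ for all $k$. Set $\veps_k:=2^{-k}s_k$. The $k$-th singular value of $\sum_l R_l$ does not exceed $\sum_{l\ge k}\veps_l\le s_k$.
\end{proof}

\section{Sign types on an odd cycle}\label{s:cycle}
In this section $\kappa>1$ is fixed. Up to Theorem \ref{t:matrix}, $n=2m+1\ge3$ is an odd integer. We index the standard basis $(\delta_j)$ of $\C^n$ by the integers modulo $n$ and denote by $U$ the cyclic shift, $U\delta_j=\delta_{j+1}$. With $t_k:=2\pi k/n$ the vectors
$$
u_k:=\frac1{\sqrt n}\sum_{j=0}^{n-1}e^{-ijt_k}\delta_j,\quad k=0,\ldots,n-1,
$$
form an orthonormal basis, and $Uu_k=e^{it_k}u_k$.

A function $w:\R\to(0,\infty)$ will be called a {\it weight} if
\begin{equation}\label{e:weight}
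w(x+n/2)=\frac1{w(x)}\quad\text{and}\quad\frac{w(x)}{w(y)}\le\kappa^{|x-y|},\qquad x,y\in\R.
\end{equation}
A weight is $n$-periodic. Hence $B\delta_j:=w(j)\delta_j$ defines a positive definite operator in $\C^n$. We set
$$
e_k:=B^{-1}u_k,\qquad e_k':=Bu_k,\qquad S_n:=BU^mB.
$$
The bases $(e_k)$ and $(e_k')$ are biorthogonal. The next lemma shows that, up to unimodular factors, they are equivalent uniformly in $n$.

\begin{lem}\label{l:S}
We have $S_ne_k=e^{imt_k}e_k'$, $S_n^*e_k=e^{-imt_k}e_k'$ and $\|S_n^{\pm1}\|\le\sqrt\kappa$.
\end{lem}
\begin{proof}
The first two relations follow from $Uu_k=e^{it_k}u_k$. Since $m=n/2-1/2$,
$$
S_n\delta_j=w(j)w(j+m)\,\delta_{j+m}=\frac{w(j)}{w(j-1/2)}\,\delta_{j+m},
$$
and by \eqref{e:weight} the quotient lies between $\kappa^{-1/2}$ and $\kappa^{1/2}$.
\end{proof}

We now show that the numbers $(-1)^k[e_k,e_k]$ are the values of a real function which has controlled smoothness and changes its sign after one turn around the cycle. Let $\mathcal T_n$ be the set of all {\it real-valued} functions of the form
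$$
g(t)=\sum_s\hat g(s)e^{ist},\quad t\in\R,
$$
where $s$ runs through the half-integers $-n/2,-n/2+1,\ldots,n/2$. Put
$$
\|g\|_w^2:=\sum_s\frac{w(0)^2}{w(s)^2}\,|\hat g(s)|^2.
$$
Each $g\in\mathcal T_n$ satisfies $g(2\pi)=-g(0)$ and therefore {\it has a zero in $[0,2\pi]$}.

\begin{lem}\label{l:interpol}
Let $G$ be an invertible selfadjoint operator in $\C^n$ which satisfies \eqref{e:diag}, and let $\gamma_k=(Ge_k,e_k)$. Then there are $g,h\in\mathcal T_n$ with $\|g\|_w\le\|G\|$, $\|h\|_w\le\kappa\|G^{-1}\|$ and
$$
g(t_k)=(-1)^k\gamma_k,\qquad h(t_k)=(-1)^k\gamma_k^{-1},\qquad k=0,\ldots,n-1.
$$
\end{lem}
\begin{proof}
The selfadjoint operator $\Gamma:=B^{-1}GB^{-1}$ satisfies $\Gamma u_k=\gamma_ku_k$. As the eigenvalues of $U$ are distinct, we can write $\Gamma=\sum_{j=0}^{n-1}c_jU^j$, where $c_0\in\R$ and $c_{n-j}=\ol{c_j}$ for $0<j<n$. Hence
$$
g(t):=c_0\cos(nt/2)+\sum_{j=1}^{n-1}c_je^{i(j-n/2)t}
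$$
belongs to $\mathcal T_n$, and $g(t_k)=(-1)^k\sum_jc_je^{ijt_k}=(-1)^k\gamma_k$. Moreover,
$$
G\delta_0=\sum_{j=0}^{n-1}c_j\,w(0)w(j)\,\delta_j=\sum_{j=0}^{n-1}c_j\,\frac{w(0)}{w(j-n/2)}\,\delta_j.
$$
Since $\hat g(\pm n/2)=c_0/2$ and $w(n/2)=w(-n/2)$, this gives $\|g\|_w\le\|G\delta_0\|\le\|G\|$.

Define $h$ in the same way from $\Gamma^{-1}=\sum_jc_j'U^j$. From $G^{-1}=B^{-1}\Gamma^{-1}B^{-1}$ we obtain
$$
G^{-1}\delta_m=\sum_{j=0}^{n-1}\frac{c_j'}{w(m)w(m+j)}\,\delta_{m+j}=\sum_{j=0}^{n-1}c_j'\,\frac{w(-1/2)}{w(j-n/2-1/2)}\,\delta_{m+j}.
$$
By \eqref{e:weight} the last quotient is at least $\kappa^{-1}w(0)/w(j-n/2)$. Thus $\|h\|_w\le\kappa\|G^{-1}\|$.
\end{proof}

Two weights will be used. The {\it exponential weight} is the $n$-periodic function with
$$
w(x)=\kappa^{n/4-|x|},\quad|x|\le n/2.
$$
It obviously satisfies \eqref{e:weight}. The {\it rational weight} is
$$
w(x)=\left|\frac{1+qz}{1-qz}\right|,\quad z=e^{2\pi ix/n},
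$$
where $q\in(0,1)$ is determined by
\begin{equation}\label{e:q}
\frac{4\pi q}{n(1-q^2)}=\log\kappa.
\end{equation}
It satisfies \eqref{e:weight} because the shift by $n/2$ replaces $z$ by $-z$ and because
$$
|(\log w)'(x)|\le\frac{2\pi}n\left|\frac{2qz}{1-q^2z^2}\right|\le\log\kappa.
$$

\begin{prop}\label{p:lower}
Let $G$ be an invertible selfadjoint operator in $\C^n$ which satisfies \eqref{e:diag}.
\begin{enumerate}
\item[{\rm (i)}] For the exponential weight we have $\displaystyle\cond G\ge\frac{\kappa-1}4\,\kappa^{(n-3)/2}$.
\item[{\rm (ii)}] For the rational weight we have $\displaystyle\cond G\ge\frac{\log\kappa}{\pi^2\sqrt{2\kappa}}\,\sqrt n$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g$ and $h$ be as in Lemma \ref{l:interpol}, and let $t_*\in[0,2\pi]$ be a zero of $g$.

(i) Here $w(0)/w(s)=\kappa^{|s|}$ for $|s|\le n/2$. The product $gh$ has integer frequencies, $g(t)h(t)=\sum_{|l|\le n}p_le^{ilt}$. From $|l|\le|s|+|l-s|$ and the Cauchy--Schwarz inequality we get
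$$
|p_l|\le\sum_s|\hat g(s)|\,|\hat h(l-s)|\le\kappa^{-|l|}\|g\|_w\|h\|_w\le\kappa^{1-|l|}\cond G.
$$
Let $l'\in\{-m,\ldots,m\}$ be congruent to $l$ modulo $n$. The trigonometric polynomial $\sum_lp_le^{il't}$ has degree at most $m$ and takes the value $g(t_k)h(t_k)=1$ at the $2m+1$ points $t_0,\ldots,t_{n-1}$. It is therefore identically one. As $g(t_*)=0$, it follows that
$$
1=\Big|\sum_lp_l\big(e^{il't_*}-e^{ilt_*}\big)\Big|\le2\sum_{|l|>m}|p_l|\le\frac{4\kappa^{1-m}}{\kappa-1}\cond G.
$$
This is (i), since $m-1=(n-3)/2$.

(ii) For $|s|\le n/2$ and $z=e^{2\pi is/n}$ we have $|1+qz|\le1+q$ and
$$
|1-qz|\ge2\sqrt q\,|\sin(\pi s/n)|\ge4\sqrt q\,|s|/n.
$$
Together with \eqref{e:q} this gives
$$
\frac{w(0)}{w(s)}\ge\frac{4\sqrt q\,|s|}{n(1-q)}\ge\frac{\log\kappa}\pi\,|s|,
$$
and hence
$$
\int_0^{2\pi}|g'(t)|^2\,dt=2\pi\sum_ss^2|\hat g(s)|^2\le\frac{2\pi^3}{(\log\kappa)^2}\,\|G\|^2.
$$
One of the points $t_0,\ldots,t_n$ has distance at most $\pi/n$ from $t_*$, and $|g(t_n)|=|g(t_0)|$. By the Cauchy--Schwarz inequality there is thus an index $k$ with
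$$
|\gamma_k|=|g(t_k)|\le\frac{\sqrt2\,\pi^2}{\sqrt n\,\log\kappa}\,\|G\|.
$$
On the other hand, $\|Ge_k\|=|\gamma_k|\,\|e_k'\|\le\sqrt\kappa\,|\gamma_k|\,\|e_k\|$ by Lemma \ref{l:S}. Therefore $1\le\sqrt\kappa\,|\gamma_k|\,\|G^{-1}\|$, and (ii) follows.
\end{proof}

The rational weight gives the weaker estimate, but it has the following additional property. The dot denotes the scalar product in $\R^2$.

\begin{lem}\label{l:two}
For the rational weight there are vectors $a_k,b_k\in\R^2$ such that $(e_k,e_j)=a_j\cdot b_k$ for $0\le j<k\le n-1$.
\end{lem}
\begin{proof}
The number $(e_k,e_j)=(B^{-2}u_k,u_j)$ is the mean value of $z^{j-k}|1-qz|^2|1+qz|^{-2}$ over the $n$-th roots of unity. For $|z|=1$ the expansion of the Poisson kernel yields
$$
\left|\frac{1-qz}{1+qz}\right|^2=\frac{2(1+q^2)}{|1+qz|^2}-1=\frac{2(1+q^2)}{1-q^2}\sum_{l\in\Z}(-q)^{|l|}z^l-1.
$$
Only the terms with $l\equiv k-j$ modulo $n$ contribute to the mean value. Hence
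$$
(e_k,e_j)=c\,\big((-q)^{k-j}+(-q)^{n-k+j}\big),\qquad c:=\frac{2(1+q^2)}{(1-q^2)(1+q^n)}.
$$
Take $a_j:=c\,\big((-q)^{-j},(-q)^{n+j}\big)$ and $b_k:=\big((-q)^k,(-q)^{-k}\big)$.
\end{proof}

We close the section by showing that the rate in Proposition \ref{p:lower}(i) is the worst possible. For arbitrary $n\ge1$ set
$$
\Phi(n,\kappa):=\sup_T\,\inf\{\cond G:G\text{ is a Gram operator for }T\},
$$
where the supremum is taken over all $T\in L(\C^n)$ which are $\kappa$-similar to $T^*$.

\begin{thm}\label{t:matrix}
For all $n\ge1$ and $\kappa>1$ we have
$$
\frac{\kappa-1}{4\kappa^2}\,\kappa^{n/2}\,\le\,\Phi(n,\kappa)\,\le\,\frac{12\kappa^4}{(\kappa-1)^2}\,\kappa^{n/2}.
$$
\end{thm}
\begin{proof}
The lower bound is proved in step 1 and the upper bound in steps 2 and 3.

{\bf 1.} For $n\le2$ the left hand side is less than one. For odd $n\ge3$ take the exponential weight and define $T$ by $Te_k=\la_ke_k$ with distinct real $\la_k$. Then $T^*e_k'=\la_ke_k'$, so that $S_nT=T^*S_n$, and the bound follows from Lemmas \ref{l:type} and \ref{l:S} and Proposition \ref{p:lower}(i). For even $n\ge4$ use $T\oplus\la$, where $T$ is the example in $\C^{n-1}$ and $\la\in\R\setminus\sigma(T)$. This operator is $\kappa$-similar to its adjoint via $S_{n-1}\oplus1$, and by Lemma \ref{l:type} each of its Gram operators is reduced by $\C^{n-1}$.

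{\bf 2.} Let $ST=T^*S$ with $\cond S\le\kappa$. Then also $S^*T=T^*S^*$. The operator $C:=(S^*)^{-1}S$ satisfies $\|C^{\pm1}\|\le\kappa$ and $|\det C|=1$. Given $\zeta\notin\sigma(C)$ with $|\zeta|=1$, choose a unimodular $\eta$ with $\ol\eta=-\zeta\eta$. Then
$$
G:=\eta S+\ol\eta S^*=\eta S^*(C-\zeta)
$$
is a Gram operator for $T$, as in the usual proof of the matrix case, and
\begin{equation}\label{e:cond}
\cond G\le2\kappa\,\|(C-\zeta)^{-1}\|.
\end{equation}
Fix $r>\kappa$ and let $\Omega:=\{z:r^{-1}<|z|<r\}$. For bounded analytic functions $f$ on $\Omega$ we have
\begin{equation}\label{e:shields}
\|f(C)\|\le\frac{3r^2}{r^2-1}\,\|f\|_\infty.
\end{equation}
An estimate of this kind is due to Shields \cite{sh}; we recall the argument. Let $\|f\|_\infty=1$ and write $f=f_++f_-$, where $f_-$ consists of the negative powers in the Laurent series. The $l$-th Laurent coefficient has modulus at most $r^{-|l|}$, so that $|f_-|\le(r^2-1)^{-1}$ on $|z|=r$. By the maximum principle, $|f_+|\le r^2/(r^2-1)$ on $|z|<r$, and then $|f_-|\le1+r^2/(r^2-1)$ on $|z|>r^{-1}$. Now von Neumann's inequality for $C/r$ and $C^{-1}/r$ gives \eqref{e:shields}.

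{\bf 3.} It remains to choose $\zeta$. Let $\chi$ be the characteristic polynomial of $C$. All its zeros lie in $\Omega$. Let $u$ be the harmonic function on $\Omega$ with the boundary values $\log|\chi|$. Then $\log|\chi|\le u$, and $u(z)=\alpha\log|z|+\Re\varphi(z)$ with some $\alpha\in\R$ and an analytic function $\varphi$ on $\Omega$. Choose $l\in\Z$ with $|\alpha-l|\le1/2$ and set
$$
b(z):=z^{-l}e^{-\varphi(z)}\chi(z).
$$
Then $b(C)=0$ and $|b(z)|=|z|^{\alpha-l}|\chi(z)|e^{-u(z)}\le\sqrt r$ on $\Omega$.

By Jensen's formula and $|\chi(0)|=1$, the mean value of $\log|\chi|$ is $n\log r$ on $|z|=r$, zero on $|z|=r^{-1}$ and non-negative on $|z|=1$. The circular means of $u$ are an affine function of $\log|z|$, so the mean of $u$ on $|z|=1$ is $\frac n2\log r$. Consequently there is a unimodular $\zeta$ with $|b(\zeta)|\ge r^{-n/2}$. The function
$$
f(z):=\frac{b(\zeta)-b(z)}{b(\zeta)(z-\zeta)}
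$$
is analytic on $\Omega$ and satisfies $(C-\zeta)f(C)=I$. By the maximum principle, $\|f\|_\infty\le2\sqrt r\,(1-r^{-1})^{-1}r^{n/2}$. From \eqref{e:cond} and \eqref{e:shields} we obtain a Gram operator with
$$
\cond G\le\frac{12\,\kappa\,r^{7/2}}{(r^2-1)(r-1)}\,r^{n/2}.
$$
The upper bound follows as $r\downarrow\kappa$.
\end{proof}

\section{Operators which are similar to their adjoints}\label{s:main}
For given $\kappa>1$ consider the space
\begin{equation}\label{e:H}
\calH:=\C^3\oplus\C^5\oplus\C^7\oplus\ldots
\end{equation}
and in each summand the two bases which belong to the rational weight. We enumerate these vectors summand by summand, keeping their order, as $e_1,e_2,\ldots$ and $e_1',e_2',\ldots$ These are complete biorthogonal systems in $\calH$. We put $\nu_k:=\|e_k\|+\|e_k'\|\ge1$. By Lemma \ref{l:S} the operator $S:=S_3\oplus S_5\oplus\ldots$ satisfies
\begin{equation}\label{e:S}
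\|S^{\pm1}\|\le\sqrt\kappa,\qquad Se_k=\zeta_ke_k',\qquad S^*e_k=\ol{\zeta_k}e_k'
\end{equation}
with unimodular numbers $\zeta_k$.

Throughout this section $\calJ$ is a two-sided ideal which contains an operator of infinite rank, and $(\veps_k)$ is the sequence from Lemma \ref{l:ideal}. Since ideals are unitarily invariant, $\calJ$ is defined on every infinite-dimensional separable Hilbert space.

\begin{lem}\label{l:key}
Let $G\in L(\calH)$ be selfadjoint with $(Ge_k,e_j)=0$ for $j\ne k$. Then there is no compact operator $R$ such that $G+R$ is invertible.
\end{lem}
\begin{proof}
Each $Ge_k$ is a multiple of $e_k'$, so that $G=G_3\oplus G_5\oplus\ldots$ Suppose that $R$ is compact and that $\|(G+R)x\|\ge2c\|x\|$ for some $c>0$ and all $x$. The norm of the restriction of $R$ to the summand $\C^n$ tends to zero as $n\to\infty$. For large $n$ the operator $G_n$ is therefore invertible with $\cond G_n\le\|G\|/c$. This contradicts Proposition \ref{p:lower}(ii).
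\end{proof}

The following theorem disproves the conjecture of Radjavi and Williams.

\begin{thm}\label{t:main}
For every $\kappa>1$ there is a compact operator $K\in\calJ$ with the following properties.
\begin{enumerate}
\item[{\rm (a)}] The eigenvalues of $K$ are positive and algebraically simple, and the eigenvectors form a complete system.
\item[{\rm (b)}] $K$ is the sum of a selfadjoint operator and an operator of rank at most two.
\item[{\rm (c)}] $K$ is $\kappa$-similar to $K^*$.
\item[{\rm (d)}] $K$ has no Gram operator.
\end{enumerate}
In particular, $T=I+K$ is invertible and similar to $T^*$, but $T$ is not a product of two bounded selfadjoint operators.
\end{thm}
\begin{proof}
In step 1 we obtain all properties except (b). In steps 2 and 3 we achieve (b) by a small change of the Hilbert space inner product.

{\bf 1.} Let $\la_1>\la_2>\ldots>0$ be any numbers with $\la_k\nu_k^2\le\veps_k$. Then
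$$
K_0:=\sum_k\la_k(\cdot\,,e_k')e_k
$$
is compact and belongs to $\calJ$. It is reduced by the summands in \eqref{e:H}, and $K_0e_k=\la_ke_k$, $K_0^*e_k'=\la_ke_k'$. Hence $K_0$ has property (a), and \eqref{e:S} gives $SK_0=K_0^*S$. By Lemmas \ref{l:type} and \ref{l:key}, $K_0$ has no Gram operator.

{\bf 2.} Fix $\veps\in(0,1)$. Lemma \ref{l:two} provides $a_k,b_k\in\R^2$ such that $(e_k,e_j)=a_j\cdot b_k$ whenever $j<k$ belong to the same summand. This remains true if, within one summand, all $b_k$ are multiplied and all $a_k$ are divided by the same positive number. If $j$ belongs to an earlier summand than $k$, then $(e_k,e_j)=0$. Choosing these factors sufficiently small, one summand after another, we can thus arrange that
\begin{equation}\label{e:b}
\sum_k|b_k|\nu_k<\infty\quad\text{and}\quad\sum_{j<k}\big|a_j\cdot b_k-(e_k,e_j)\big|\,\nu_j\nu_k<\frac\veps4.
\end{equation}
For $j\ne k$ set
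$$
\mu_{jk}:=\frac{\la_j\,a_j\cdot b_k-\la_k\,a_k\cdot b_j}{\la_j-\la_k}=\mu_{kj}.
$$
If $j<k$ and $\la_j$ is fixed, then $\mu_{jk}\to a_j\cdot b_k$ as $\la_k\to0$. Hence the numbers $\la_k$ in step 1 can be chosen successively so small that, in addition,
\begin{equation}\label{e:a}
\sum_k\la_k|a_k|\nu_k<\infty\quad\text{and}\quad\sum_{j<k}|\mu_{jk}-a_j\cdot b_k|\,\nu_j\nu_k<\frac\veps4.
\end{equation}
By \eqref{e:b} and \eqref{e:a} the operator
$$
M:=I+\sum_{j\ne k}\big(\mu_{jk}-(e_k,e_j)\big)(\cdot\,,e_k')e_j'
$$
is selfadjoint with $\|M-I\|<\veps$. Moreover, $(Me_k,e_j)=\mu_{jk}$ for $j\ne k$.

{\bf 3.} Denote the coordinates of $a_k$ and $b_k$ by $a_{k,l}$ and $b_{k,l}$, $l=1,2$. The series
$$
x_l:=\sum_k\la_ka_{k,l}\,e_k'\quad\text{and}\quad y_l:=\sum_kb_{k,l}\,e_k'
$$
converge by \eqref{e:b} and \eqref{e:a}. The operator $F_0:=(\cdot\,,x_1)y_1+(\cdot\,,x_2)y_2$ satisfies $(F_0e_k,e_j)=\la_k\,a_k\cdot b_j$. For all $j$ and $k$ we therefore have
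\begin{align*}
\big((MK_0-K_0^*M)e_k,e_j\big)&=(\la_k-\la_j)(Me_k,e_j)\\
&=\la_k\,a_k\cdot b_j-\la_j\,a_j\cdot b_k=\big((F_0-F_0^*)e_k,e_j\big).
\end{align*}
Set $K:=M^{1/2}K_0M^{-1/2}$ and $F:=M^{-1/2}F_0M^{-1/2}$. Then $K-K^*=F-F^*$. Hence $K-F$ is selfadjoint, which is (b). As $K$ is similar to $K_0$, it belongs to $\calJ$ and satisfies (a) and (d). Finally, $S':=M^{-1/2}SM^{-1/2}$ satisfies $S'K=K^*S'$ and $\cond S'\le\kappa(1+\veps)/(1-\veps)$. If we carry out the construction with $\sqrt\kappa$ in place of $\kappa$ and with sufficiently small $\veps$, we obtain (c). The last assertion follows from Lemma \ref{l:gram}.
\end{proof}

\begin{rem}
The value $\kappa=1$ cannot be admitted, since an operator which is unitarily equivalent to its adjoint is the product of a selfadjoint unitary and a selfadjoint operator \cite{rw}. By Lemma \ref{l:gram}(c) the operator $T$ in Theorem \ref{t:main} is not even a product of unbounded selfadjoint operators of the kind studied in \cite{adp}. In contrast, $T\oplus T$ is a product of two bounded selfadjoint operators: it is similar to $T\oplus T^*$, for which the flip $x\oplus y\mapsto y\oplus x$ is a Gram operator. We do not know whether rank one is possible in (b).
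\end{rem}

\begin{cor}
For a two-sided ideal $\mathcal I$ of $L(\calH)$ the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] Every invertible $T\in I+\mathcal I$ which is similar to $T^*$ is a product of two bounded selfadjoint operators.
\item[{\rm (b)}] All operators in $\mathcal I$ have finite rank.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{t:main}, (a) implies (b). Conversely, let $K$ have finite rank and be similar to $K^*$. Then $K=K_1\oplus0$, where $K_1$ acts in the finite-dimensional space $\ran K+\ran K^*$. The kernels of $(K_1-\la)^l$ and $(K_1^*-\la)^l$ have the same dimension for all $l\ge1$. For $\la\ne0$ this follows from the similarity, and for $\la=0$ it holds for every matrix. Thus $K_1$ is similar to $K_1^*$ and has a Gram operator $G_1$ by Theorem \ref{t:matrix}. Then $G_1\oplus I$ is a Gram operator for $I+K$.
\end{proof}

We turn to algebraic operators. Choose $d_1>d_2>\ldots>0$ successively so small that
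\begin{equation}\label{e:d}
d_k\nu_k^3\le\veps_k\quad\text{and}\quad\sum_{k<j}\frac{d_j}{d_k}\,\nu_j\nu_k<\infty.
\end{equation}
Let $(f_k)$ be the standard basis of $\ell^2$, and define $X:\calH\to\ell^2$, $Y:\ell^2\to\calH$ and the unitary operator $Z$ in $\ell^2$ by
$$
X:=\sum_kd_k(\cdot\,,e_k')f_k,\qquad Y:=\sum_kd_k(\cdot\,,f_k)e_k,\qquad Zf_k:=\zeta_kf_k.
$$
The compact operators $X$ and $Y$ are orthogonal sums of invertible matrices. Hence they are injective and have dense range. From \eqref{e:S} we obtain $SY=X^*Z$ and $S^*Y=X^*Z^*$, that is,
\begin{equation}\label{e:XY}
SY=X^*Z\quad\text{and}\quad Y^*S=ZX.
\end{equation}

\begin{prop}\label{p:nil}
The operator
$$
N:=\begin{pmatrix}0&X&0\\0&0&Y\\0&0&0\end{pmatrix}\quad\text{in}\quad\ell^2\oplus\calH\oplus\ell^2
$$
belongs to $\calJ$, satisfies $N^3=0$ and is $\kappa$-similar to $N^*$, but it has no Gram operator.
\end{prop}
\begin{proof}
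Clearly $N^3=0$, and $N$ is the sum of two series as in Lemma \ref{l:ideal}. Define $\wt S(x_1,x_2,x_3):=(Zx_3,Sx_2,Zx_1)$. Then $\cond\wt S\le\kappa$, and by \eqref{e:XY}
$$
\wt SNx=(0,SYx_3,ZXx_2)=(0,X^*Zx_3,Y^*Sx_2)=N^*\wt Sx.
$$
Suppose that $G=(G_{ij})_{i,j=1}^3$ is a Gram operator for $N$, and let $G^{-1}=(E_{ij})_{i,j=1}^3$. The operator $GN$ is selfadjoint and its first column vanishes. Hence so does its first row, i.e.\ $G_{11}X=0$ and $G_{12}Y=0$. This gives $G_{12}=0$ and $G_{21}=0$. Likewise, $NG^{-1}$ is selfadjoint with vanishing last row, so that $XE_{23}=0$ and thus $E_{23}=0$ and $E_{32}=0$. The middle entry of $GG^{-1}=I$ now reads $G_{22}E_{22}=I$. Therefore the selfadjoint operator $G_{22}$ is invertible.

Comparing the entries $(2,3)$ and $(3,2)$ of $GN$ we find $G_{22}Y=X^*G_{13}$. Consequently,
$$
d_k(G_{22}e_k,e_j)=(G_{22}Yf_k,e_j)=(G_{13}f_k,Xe_j)=d_j(G_{13}f_k,f_j).
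$$
For $k<j$ this yields $|(G_{22}e_j,e_k)|=|(G_{22}e_k,e_j)|\le\|G\|\,d_j/d_k$. By \eqref{e:d} the series
$$
R:=\sum_{j\ne k}(G_{22}e_k,e_j)(\cdot\,,e_k')e_j'
$$
converges in norm to a compact selfadjoint operator. We have $((G_{22}-R)e_k,e_j)=0$ for $j\ne k$, and $(G_{22}-R)+R$ is invertible. This contradicts Lemma \ref{l:key}.
\end{proof}

\begin{thm}\label{t:alg}
For a polynomial $p\ne0$ the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] Every bounded Hilbert space operator $T$ which satisfies $p(T)=0$ and is similar to $T^*$ has a Gram operator.
\item[{\rm (b)}] Every real zero of $p$ has multiplicity at most two.
\end{enumerate}
If $p(0)\ne0$, then {\rm (b)} is thus necessary and sufficient for the Radjavi--Williams conjecture to hold for all solutions of $p(T)=0$.
\end{thm}
\begin{proof}
If $\la$ is a real zero of multiplicity at least three, then $T=\la+N$ with $N$ from Proposition \ref{p:nil} violates (a).

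Assume (b), and let $T$ be similar to $T^*$ with $p(T)=0$. By the Riesz decomposition we may assume, after a similarity, that $T$ is an orthogonal sum
$$
T=T_+\oplus T_-\oplus(\la_1+N_1)\oplus\ldots\oplus(\la_l+N_l).
$$
Here the spectra of $T_+$ and $T_-$ lie in the open upper and lower halfplane, respectively, the $\la_j$ are real, and $N_j^2=0$. A similarity between $T$ and $T^*$ maps the spectral subspaces for the lower halfplane onto each other. Hence $T_-$ is similar to $T_+^*$. Thus $T_+\oplus T_-$ is similar to $T_+\oplus T_+^*$ and has a Gram operator.

Let $N_j=V|N_j|$ be the polar decomposition. As $\ran N_j\subset\ker N_j$, the projections $V^*V$ and $VV^*$ are mutually orthogonal. Therefore
$$
G_j:=V+V^*+(I-V^*V-VV^*)
$$
is a selfadjoint unitary operator, and $G_jN_j=|N_j|$ is selfadjoint. So $G_j$ is a Gram operator for $\la_j+N_j$, and (a) follows. If $p(0)\ne0$, every solution of $p(T)=0$ is invertible, and Lemma \ref{l:gram} gives the last assertion.
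\end{proof}

\section{Applications to pseudo-Hermitian operators and to products of involutions}\label{s:appl}
A closed and densely defined operator $H$ is called {\it weakly pseudo-Hermitian} if $H^*=SHS^{-1}$ for some invertible $S\in L(\calH)$. It is called {\it pseudo-Hermitian} if $S$ can be chosen selfadjoint. Mostafazadeh \cite{m} considered the question whether the first notion is really weaker and gave a sufficient condition for their equivalence. The exponential weight leads to an explicit operator which separates them.

Fix $\kappa>1$. For $n=2m+1\ge3$ let $W_n$ be the weighted cyclic shift in $\C^n$ given by
$$
W_n\delta_j:=\begin{cases}\kappa\,\delta_{j+1},&0\le j<m,\\ \delta_{j+1},&j=m,\\ \kappa^{-1}\delta_{j+1},&m<j\le2m.\end{cases}
$$
Set $H_n:=2n+i(W_n-W_n^{-1})$, and let $H:=H_3\oplus H_5\oplus\ldots$ act in the space \eqref{e:H} on the domain of all $(x_n)$ with $\sum n^2\|x_n\|^2<\infty$. Each $H_n$ describes asymmetric nearest neighbor hopping on a ring, as in the model of Hatano and Nelson \cite{hn}.

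\begin{prop}
The operator $H$ differs from a selfadjoint operator by an operator of norm at most $2(\kappa-1)$. It has compact resolvent and simple positive eigenvalues, and it is weakly pseudo-Hermitian but not pseudo-Hermitian. The compact operator $H^{-1}$ is similar to its adjoint and is not a product of two bounded selfadjoint operators.
\end{prop}
\begin{proof}
We have $\|W_n^{\pm1}-U^{\pm1}\|\le\kappa-1$, and replacing each $W_n$ by $U$ turns $H$ into a selfadjoint operator with compact resolvent. This proves the first assertion and the compactness of the resolvent.

In the notation of section \ref{s:cycle}, with the exponential weight, $W_n=B^{-1}UB$. Thus $H_ne_k=(2n-2\sin t_k)e_k$. Since $n$ is odd, these $n$ eigenvalues are distinct and lie in $(2n-2,2n+2)$. For different odd $n$ these intervals are disjoint. By Lemma \ref{l:S} we have $S_nH_n=H_n^*S_n$, and the orthogonal sum of the $S_n$ is invertible and maps $\dom H=\dom H^*$ onto itself. Hence $H$ is weakly pseudo-Hermitian, and $H^{-1}$ is similar to its adjoint.

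Suppose that $H^{-1}=AG$ with bounded selfadjoint $A$ and $G$. Then $GH^{-1}$ is selfadjoint. By Lemma \ref{l:type}, $G=G_3\oplus G_5\oplus\ldots$, and each $G_n$ satisfies \eqref{e:diag}. For $x\in\C^n$ we have $AG_nx=H_n^{-1}x$ and hence $\|x\|\le(2n+2\kappa)\|A\|\,\|G_nx\|$. So $G_n$ is invertible with
$$
\cond G_n\le(2n+2\kappa)\|A\|\,\|G\|.
$$
For large $n$ this contradicts Proposition \ref{p:lower}(i). Finally, if $H^*=GHG^{-1}$ with an invertible selfadjoint $G$, then $H^{-1}=(H^{-1}G^{-1})G$ would be a factorization of the kind just excluded.
\end{proof}

An invertible matrix is similar to its inverse if and only if it is a product of two involutions, i.e.\ of two matrices with square $I$, see \cite{d,wo}. Although no inner product occurs in this statement, the same obstruction shows that it does not extend to Hilbert spaces.

\begin{prop}
There is an invertible operator $T$ such that $T-I$ is compact, $T$ is similar to $T^{-1}$, and $T$ is not a product of two bounded involutions.
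\end{prop}
\begin{proof}
We use the notation of section \ref{s:main} and consider the compact operator
$$
L:=\begin{pmatrix}YX&0&0\\0&-(YX)^*&0\\X&-Y^*&0\end{pmatrix}\quad\text{in}\quad\calH\oplus\calH\oplus\ell^2.
$$
Note that $YX=\sum_kd_k^2(\cdot\,,e_k')e_k$. The kernel of $L$ is the third summand. The non-zero eigenvalues are the numbers $\pm d_k^2\in(-1,1)$, and the corresponding eigenspaces are spanned by
$$
v_k^+:=(d_ke_k,0,f_k)\quad\text{and}\quad v_k^-:=(0,d_ke_k',f_k).
$$
By \eqref{e:S} the invertible operator $(x_1,x_2,x_3)\mapsto((S^*)^{-1}x_2,Sx_1,Zx_3)$ maps $v_k^\pm$ to $\zeta_kv_k^\mp$, and it leaves $\ker L$ invariant. Since the $v_k^\pm$ and $\ker L$ span a dense subspace, $L$ is similar to $-L$. Hence $T:=(I+L)(I-L)^{-1}$ is similar to $T^{-1}$, and $T-I$ is compact.

Suppose that $T=QQ'$ with bounded involutions $Q=(Q_{ij})_{i,j=1}^3$ and $Q'$. Then $QTQ=T^{-1}$, and $L=(T-I)(T+I)^{-1}$ gives $QL=-LQ$. Thus $Q$ leaves $\ker L$ invariant, i.e.\ $Q_{13}=0$ and $Q_{23}=0$, and there are numbers $\alpha_k\ne0$ with
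$$
Qv_k^+=\alpha_kv_k^-\quad\text{and}\quad Qv_k^-=\alpha_k^{-1}v_k^+.
$$
It follows that $Q_{21}e_k=\alpha_ke_k'$ and $Q_{12}e_k'=\alpha_k^{-1}e_k$. In particular, $Q_{21}$ is invertible. Subtracting the third components of the two relations, we get
$$
(\alpha_k-\alpha_k^{-1})f_k=d_k(Q_{31}e_k-Q_{32}e_k').
$$
As $\Im(\alpha_k-\alpha_k^{-1})=(1+|\alpha_k|^{-2})\Im\alpha_k$, this implies $|\Im\alpha_k|\le\|Q\|\,d_k\nu_k$. By \eqref{e:d} the operator $R:=i\sum_k(\Im\alpha_k)(\cdot\,,e_k')e_k'$ is compact. The operator $G:=Q_{21}-R$ satisfies $Ge_k=(\Re\alpha_k)e_k'$. Hence it is selfadjoint with $(Ge_k,e_j)=0$ for $j\ne k$. Since $G+R$ is invertible, this contradicts Lemma \ref{l:key}.
\end{proof}

\end{document}
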